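\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\elbe}{\approxeq}
\newcommand{\biemb}{\approx}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eemb}{\preccurlyeq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\DgSp}{\mathrm{DgSp}}
\newcommand{\Spec}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A characterization of bi-embeddability spectra]{Bi-embeddability
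realizes the degree spectra of all $\Sigma^1_1$ equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that every $\Sigma^1_1$ equivalence relation on Cantor space has
  a computable reduction to bi-embeddability on graphs that preserves degree
  spectra. This characterizes the bi-embeddability spectra. For elementary
  bi-embeddability we obtain a reduction that inverts spectra by one jump, and
  we show that the jump cannot be removed. We also prove that every isomorphism
  spectrum is an elementary bi-embeddability spectrum. It follows that the
  spectra under isomorphism, elementary bi-embeddability and bi-embeddability
  form a strictly increasing chain of classes. This answers questions of
  Rossegger and of Fokina, Rossegger and San Mauro.
\end{abstract}
\maketitle

\section{Introduction}
Louveau and Rosendal~\cite{LR} proved that every analytic quasi-order is Borel
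reducible to embeddability $\emb$ on countable graphs. In particular,
bi-embeddability $\biemb$ is a complete analytic equivalence relation. Their
theorem was refined in~\cite{FMR,CMMR}, and Rossegger~\cite{R22} proved its
analogue for elementary embeddability $\eemb$ and elementary bi-embeddability
$\elbe$.

In computability theory one measures a single equivalence class by its degree
spectrum. If $E$ is an equivalence relation on $2^\omega$, the spectrum of $x$
is
\[ \Spec_E(x)=\{X : X\text{ computes some } y \text{ with } y\mathrel{E}x\}.\]
The classical case is the isomorphism spectrum $\DgSp_\cong(\A)$ of
a structure~\cite{K}. Spectra have also been studied for elementary
equivalence~\cite{AM}, $\Sigma_n$ equivalence~\cite{FST},
bi-embeddability~\cite{FRS}, elementary bi-embeddability~\cite{R18}, and
analytic equivalence relations in general~\cite{M15}. Completeness of a relation
does not by itself say which spectra it realizes, even if the reductions are
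computable. A class may have simple members outside the range of the reduction.

The closest earlier result is due to Rossegger~\cite[Theorem 3]{R22}: if $\G$ is
an automorphically non-trivial graph, then $\{X: X'\in \DgSp_\biemb(\G)\}$ is
the elementary bi-embeddability spectrum of a graph. It was left open
in~\cite{FRS,R22} whether any two of $\cong$, $\elbe$ and $\biemb$ differ in the
spectra they realize, and we know of no later progress on this problem. In this
article we extend Rossegger's theorem from bi-embeddability to all $\Sigma^1_1$
equivalence relations, prove a converse, and determine all inclusions between
the three classes of spectra. Throughout, $\Sigma^1_1$ is meant in the lightface
sense. Our first two results are completeness theorems that control spectra.

\begin{theorem}\label{thm:biemb}
  Let $R$ be a $\Sigma^1_1$ quasi-order on $2^\omega$ and let $E=R\cap R^{-1}$.
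  There are graphs $\G_x$, uniformly computable in $x\in 2^\omega$, such that
  $x\mathrel{R}y$ if and only if $\G_x\emb\G_y$, and
  \[ \DgSp_\biemb(\G_x)=\Spec_E(x),\qquad \DgSp_\cong(\G_x)=\{X: x\leq_T X\}.\]
\end{theorem}

\begin{theorem}\label{thm:elbe}
  Let $R$ and $E$ be as above. There are graphs $\hat\G_x$, uniformly computable
  in $x\in 2^\omega$, such that $x\mathrel{R}y$ if and only if
  $\hat\G_x\eemb\hat\G_y$, and
  \[ \DgSp_\elbe(\hat\G_x)=\{X: X'\in \Spec_E(x)\}.\]
\end{theorem}

Rossegger's theorem is the case of Theorem~\ref{thm:elbe} in which $R$ is
embeddability on graphs. Let $\mf S_\cong$, $\mf S_\elbe$ and $\mf S_\biemb$ be
the classes of spectra of automorphically non-trivial structures under the three
relations.

\begin{theorem}\label{thm:chain}
  We have
  \[ \mf S_\cong\subsetneq \mf S_\elbe\subsetneq \mf S_\biemb
  =\{\Spec_E(x): E\text{ a $\Sigma^1_1$ equivalence relation},\ x\in2^\omega\}.\]
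  Every member of $\mf S_\biemb$ is the bi-embeddability spectrum of a graph,
  and graphs witness that both inclusions are strict.
\end{theorem}

So the jump in Theorem~\ref{thm:elbe}, and in Rossegger's theorem, cannot be
removed. The last result describes the jumps of elementary bi-embeddability
spectra and extends the inversion to all computable ordinals. We write $S'$ for
$\{Y: Y\equiv_T X'\text{ for some }X\in S\}$.

\begin{theorem}\label{thm:jump}\leavevmode
  \begin{enumerate}
    \item The sets $S'$ with $S\in\mf S_\elbe$ are exactly the members of
      $\mf S_\biemb$ all of whose elements compute $\emptyset'$.
    \item If $S\in \mf S_\biemb$ and $\alpha\geq1$ is a computable ordinal, then
      $\{X:X^{(\alpha)}\in S\}$ is the elementary bi-embeddability spectrum of
      a graph.
  \end{enumerate}
\end{theorem}

By contrast, Soskov~\cite{S13} showed that isomorphism spectra are not closed
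under inversion of the $\omega$-jump. Our results answer Questions 1, 2 and 4
of~\cite{R22}, the last one for non-trivial structures, and the four questions
of~\cite{FRS}. For example, the union of two incomparable cones is
a bi-embeddability spectrum if and only if their bases have the same
hyperdegree.

Section~\ref{sec:background} fixes notation and lists the results we quote.
Theorem~\ref{thm:biemb} is proved in Section~\ref{sec:biemb}.
Section~\ref{sec:elbe} contains the proofs of Theorem~\ref{thm:elbe} and of the
inclusion $\mf S_\cong\subseteq\mf S_\elbe$. Theorems~\ref{thm:chain}
and~\ref{thm:jump} are derived in Section~\ref{sec:spectra}.

\section{Background}\label{sec:background}
Structures are countably infinite and have a computable relational language.
Graphs are undirected and have no loops. An embedding is an isomorphism onto an
induced substructure. A \emph{copy} of $\A$ is an isomorphic structure with
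universe $\omega$, which we identify with its atomic diagram in $2^\omega$. For
$\sigma\in2^{<\omega}$ we write $\sigma\prec x$ if $\sigma$ is an initial
segment of $x$.

\begin{definition}
  Let $\sim$ be one of $\cong$, $\elbe$, $\biemb$. Then $\DgSp_\sim(\A)$ is the
  set of all $X$ that are Turing equivalent to some $\B\sim\A$ with universe
  $\omega$, and $\Spec_\sim(\A)$ is the set of all $X$ that compute such
  a structure.
\end{definition}

Each of the three relations becomes a $\Sigma^1_1$ equivalence relation on
$2^\omega$ if we let reals that are not diagrams be equivalent only to
themselves. So this notation agrees with that of the introduction.

A structure is \emph{automorphically trivial}, or just \emph{trivial}, if all
permutations that fix a certain finite set pointwise are automorphisms. The
spectra of such a structure consist of a single degree~\cite{K,FRS}, which is
why we leave these structures aside. Knight~\cite{K} proved that
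$\DgSp_\cong(\A)$ is upward closed if $\A$ is non-trivial. Substructures of
trivial structures are trivial, so anything bi-embeddable with a non-trivial
structure is non-trivial. Hence
\begin{equation}\label{eq:knight}
  \DgSp_\sim(\A)=\Spec_\sim(\A)\quad\text{for non-trivial }\A.
\end{equation}
All graphs that we use to realize spectra contain an infinite induced path, and
are therefore non-trivial.

By the relativized Friedberg jump inversion theorem, $S'$ is upward closed
whenever $S$ is. We will also use the following results.
\begin{enumerate}
  \item[(F1)] Every non-trivial structure has the same isomorphism spectrum as
    some graph~\cite{HKSS}.
  \item[(F2)] For every structure $\A$ there is a structure $\B$ with
    $\Spec_\cong(\B)=\Spec_\cong(\A)'$ \cite{SS,M09}.
  \item[(F3)] Two graphs of bounded degree with finitely many unary predicates
    are elementarily equivalent if, for every $n$, each isomorphism type of
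    pointed ball of radius $n$ occurs infinitely often in both or occurs in
    neither~\cite{H}.
  \item[(F4)] For every $Z$, the Baire category theorem holds in the
    Gandy--Harrington topology on $2^\omega$, whose basic open sets are the
    $\Sigma^1_1(Z)$ sets; see~\cite{G}.
\end{enumerate}

It is convenient to carry out the constructions in graphs with sorts.
\begin{definition}
  For $r\geq 1$, let $\mf K_r$ be the class of graphs that have no clique with
  more than $r$ vertices and are equipped with $r$ unary predicates partitioning
  the vertices. We call the parts \emph{sorts}. They may be empty.
\end{definition}

\section{Bi-embeddability is complete for degree spectra}\label{sec:biemb}
If $F$ is a self-embedding of $\A$, then every structure between $F(\A)$ and
$\A$ is bi-embeddable with $\A$. To prove Theorem~\ref{thm:biemb} we must make
each of these intermediate structures compute a member of a given equivalence
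class. In Section~\ref{sec:prescribe} we show how to restrict the embeddings of
a structure to the compositions of maps from any chosen $\Sigma^1_1$ family. In
Section~\ref{sec:reduction} we choose a family of embeddings for which a single
vertex outside the range is enough to reveal a real. The sorts are removed in
Section~\ref{sec:graphs}.

\subsection{Prescribing the embeddings}\label{sec:prescribe}
Let $\M_x\in\mf K_r$, for $x\in2^\omega$, have universe $\omega$ and be
uniformly computable in $x$. Let
$H\subseteq 2^\omega\times2^\omega\times\omega^\omega$ be a $\Sigma^1_1$ set
such that $g$ embeds $\M_x$ into $\M_y$ whenever $(x,y,g)\in H$.

\begin{definition}
  An \emph{$H$-chain} from $x$ to $y$ consists of reals $x=x_0,\dots,x_k=y$ and
  maps $g_1,\dots,g_k$, where $k\geq 0$, such that $(x_{i-1},x_i,g_i)\in H$ for
  $1\leq i\leq k$. Its \emph{composite} is $g_k\circ\dots\circ g_1$, which is
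  the identity if $k=0$.
\end{definition}

The next lemma builds on an idea from the normal form theorem of Louveau and
Rosendal~\cite{LR}, namely to use a tree of finite chains of witnesses. Our tree
also records the composite of the chain, by means of edges into $\M_x$.

\begin{lemma}\label{lem:prescribe}
  There are $\M^*_x\in \mf K_{r+4}$, uniformly computable in $x$, such that
  $\M_x$ is the substructure of $\M_x^*$ on the first $r$ sorts and the
  following holds. A map $g:\M_x\to\M_y$ extends to an embedding of $\M_x^*$
  into $\M_y^*$ if and only if it is the composite of an $H$-chain from $x$ to
  $y$.
\end{lemma}
\begin{proof}
  Fix a computable tree $T$ such that
  \[ (x,y,g)\in H\iff \exists z\in\omega^\omega\ \forall n\
  (x\res n,y\res n,g\res n,z\res n)\in T.\]
  An \emph{$x$-node of level $n\geq1$} is a sequence
  \[ t=(\xi_0,\eta_0;\ \gamma_1,\zeta_1,\xi_1,\eta_1;\ \dots;\
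  \gamma_k,\zeta_k,\xi_k,\eta_k),\qquad k\geq 0,\]
  with $\xi_i\in 2^n$ and $\eta_i,\gamma_i,\zeta_i\in\omega^n$, such that
  \begin{enumerate}
    \item[(i)] $\eta_0=(0,1,\dots,n-1)$ and $\xi_k=x\res n$,
    \item[(ii)] $(\xi_{i-1},\xi_i,\gamma_i,\zeta_i)\in T$ for $1\leq i\leq k$,
    \item[(iii)] $\eta_i(m)=\gamma_i(\eta_{i-1}(m))$ whenever $1\leq i\leq k$,
      $m<n$ and $\eta_{i-1}(m)<n$.
  \end{enumerate}
  If $n>1$, then deleting the last entry of each string gives an $x$-node of
  level $n-1$, the \emph{parent} of $t$. Thus the $x$-nodes form a forest whose
  roots are the nodes of level $1$.

  To obtain $\M_x^*$, add the $x$-nodes to $\M_x$. Join each node $t$ as above
  to its parent, if it has one, and to the vertex $\eta_k(n-1)$ of $\M_x$.
  Divide the nodes into four new sorts according to the bit $\xi_0(n-1)$ and to
  whether $n=1$. A clique containing a node has at most three vertices, so
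  $\M_x^*\in\mf K_{r+4}$. The set of $x$-nodes is infinite and uniformly
  computable in $x$, so we can present $\M_x^*$ on $\omega$ uniformly in $x$.

  $(\Leftarrow)$. It suffices to extend $g$ when $(x,y,g)\in H$. Let $z$ be
  a witness, and send an $x$-node $t$ of level $n$ as above to
  \[ (t;\ g\res n,\ z\res n,\ y\res n,\ g\circ\eta_k).\]
  This is a $y$-node of the same level and sort. The map is injective and
  commutes with taking parents, so it preserves edges and non-edges between
  nodes. The only neighbor of $t$ in $\M_x$ is $\eta_k(n-1)$, and the only
  neighbor of its image in $\M_y$ is $g(\eta_k(n-1))$. As $g$ is an embedding,
  we have obtained an embedding of $\M_x^*$ into $\M_y^*$.

  $(\Rightarrow)$. Let $F:\M_x^*\to\M_y^*$ be an embedding that extends $g$.
  Consider the $x$-nodes $t_n=(x\res n,(0,\dots,n-1))$ for $n\geq 1$. Their
  images form a path without repetitions in the forest of $y$-nodes, and this
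  path starts at a root. Hence $F(t_n)$ has level $n$ and is the parent of
  $F(t_{n+1})$. In particular all $F(t_n)$ have the same $k$. Let
  $x_i,h_i,g_i,z_i$ be the unions over $n$ of their coordinates
  $\xi_i,\eta_i,\gamma_i,\zeta_i$. By (i)--(iii) we have $x_k=y$,
  $h_0=\mathrm{id}$, $(x_{i-1},x_i,g_i)\in H$ and $h_i=g_i\circ h_{i-1}$.
  Since $F$ preserves sorts, $x_0=x$. Finally, $t_n$ is adjacent to the vertex
  $n-1$ of $\M_x$, so $F(t_n)$ is adjacent to $g(n-1)$. This gives
  $g(n-1)=h_k(n-1)$ for all $n\geq 1$, and so $g=g_k\circ\dots\circ g_1$.
\end{proof}

\subsection{The reduction from $R$ to embeddability}\label{sec:reduction}
Fix a $\Sigma^1_1$ quasi-order $R$ and let $E=R\cap R^{-1}$. We call the
elements of $\Lambda=\omega\times2^{<\omega}$ \emph{labels}, and put
\[ \Lambda_k(x)=\{(i,\sigma)\in\Lambda: i<k\}\cup\{(k,\sigma):\sigma\prec x\}.\]
The set $\Lambda_k(x)$ codes $x$, and yet
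$\Lambda_k(x)\subseteq\Lambda_{k+1}(y)$ for all $x$ and $y$.

For countably infinite sets $\Gamma$ and $D$, a \emph{$\Gamma$-labeling} of $D$
is a map $c$ from the set $[D]^2$ of two-element subsets of $D$ to $\Gamma$. It
is \emph{generic} if for every finite $P\subseteq D$ and every $p:P\to\Gamma$
there is $d\in D\setminus P$ such that $c(d,e)=p(e)$ for all $e\in P$. As for
the random graph, any two generic $\Gamma$-labelings are isomorphic by
back-and-forth, and there is a computable generic $\omega$-labeling of $\omega$.
Composing the latter with a bijection $\omega\to\Lambda_k(x)$, we get generic
$\Lambda_k(x)$-labelings $c^x_k$ of $D_k=\{k\}\times\omega$ that are computable
uniformly in $x$ and $k$.

\begin{definition}
  An injection $f:D_k\to D_{k+1}$ is \emph{$(x,y)$-revealing} if
  \begin{enumerate}
    \item $c^y_{k+1}(f(d),f(e))=c_k^x(d,e)$ for all distinct $d,e\in D_k$, and
    \item for every $d\in D_{k+1}\setminus f(D_k)$ and every $n$, for all but
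      finitely many $e\in D_k$ the label $c^y_{k+1}(d,f(e))$ has the form
      $(k+1,\sigma)$ with $|\sigma|\geq n$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:revealing}
  For all $x$, $y$ and $k$ there is an $(x,y)$-revealing map $D_k\to D_{k+1}$.
\end{lemma}
\begin{proof}
  Take new points $d_0,d_1,\dots$ and let $Q_j=D_k\cup\{d_i:i<j\}$ and
  $Q=\bigcup_j Q_j$. List all pairs $(P,p)$ with $P\subseteq Q$ finite and
  $p:P\to\Lambda_{k+1}(y)$ as $(P_j,p_j)_{j\in\omega}$, allowing repetitions, so
  that $P_j\subseteq Q_j$. Extend $c_k^x$ to a labeling $c$ of $Q$ by setting,
  for $e\in Q_j$,
  \[ c(d_j,e)=\begin{cases}
      p_j(e)&\text{if } e\in P_j,\\
      (k+1,y\res m)&\text{if } e=(k,m)\in D_k\setminus P_j,\\
      (k+1,y\res 0)&\text{otherwise.}
  \end{cases}\]
  Since $\Lambda_k(x)\subseteq\Lambda_{k+1}(y)$, this is
  a $\Lambda_{k+1}(y)$-labeling, and it is generic by the first clause. So there
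  is an isomorphism from $(Q,c)$ to $(D_{k+1},c^y_{k+1})$. By the second clause
  its restriction to $D_k$ is $(x,y)$-revealing.
\end{proof}

We now code the labelings $c_k^x$ in a graph $\M_x\in\mf K_4$. It has the
following parts.
\begin{itemize}
  \item A path $s_0,s_1,s_2,\dots$, called the \emph{spine}. The vertex $s_0$
    forms one sort and the other $s_n$ form a second. Using a computable
    bijection between $\omega$ and $\Lambda$, we also index the spine as
    $(s_\lambda)_{\lambda\in\Lambda}$.
  \item The sort $D=\bigcup_k D_k$.
  \item A sort $W$. Each $w\in W$ has a \emph{label} $\lambda\in\Lambda$ and
    a \emph{trace} $t\subseteq D$, and is adjacent to $s_\lambda$ and to the
    elements of $t$. For every $\lambda\in\Lambda$ and every $t\subseteq D$ with
    $|t|\leq1$, we put into $W$ infinitely many vertices with label $\lambda$
    and trace $t$. For every $k$ and $t\in[D_k]^2$, we put into $W$ one vertex
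    with label $c_k^x(t)$ and trace $t$.
\end{itemize}
There are no other vertices or edges, so $\M_x$ has no triangles. We identify
the vertex set with $\omega$ computably and independently of $x$. Then $\M_x$ is
uniformly computable in $x$. Note that every embedding of $\M_x$ into $\M_y$
fixes the spine pointwise.

Let $H$ be the set of triples $(x,y,g)$ such that $x\mathrel{R}y$, the map $g$
embeds $\M_x$ into $\M_y$, $g(W)=W$, and for every $k$ the restriction
$g\res D_k$ is an $(x,y)$-revealing map into $D_{k+1}$. All conditions but the
first are arithmetic, so $H$ is $\Sigma^1_1$. Let $\M_x^*$ be given by
Lemma~\ref{lem:prescribe}.

\begin{lemma}\label{lem:reduction}
  $x\mathrel{R}y$ if and only if $\M_x^*\emb\M_y^*$.
\end{lemma}
\begin{proof}
  If $\M^*_x\emb\M^*_y$, then there is an $H$-chain from $x$ to $y$, and
  $x\mathrel{R}y$ because $R$ is a quasi-order.

  Suppose that $x\mathrel{R}y$. By Lemma~\ref{lem:prescribe} it suffices to find
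  $g$ with $(x,y,g)\in H$. By Lemma~\ref{lem:revealing} there is an injection
  $f:D\to D$ whose restriction to each $D_k$ is an $(x,y)$-revealing map into
  $D_{k+1}$. For $\lambda\in\Lambda$ and $t\subseteq D$, let $W_{\lambda,t}$ be
  the set of $w\in W$ that have label $\lambda$ and trace $t$ in $\M_x$. Let
  $\tilde W_{\lambda,t}$ be the set of $w\in W$ that have, in $\M_y$, label
  $\lambda$ and a trace $u$ with $f^{-1}(u)=t$. Both families partition $W$.

  If $|t|\leq1$, then $W_{\lambda,t}$ and $\tilde W_{\lambda,t}$ are both
  infinite. If $t\in[D_k]^2$ and $\lambda=c^x_k(t)=c^y_{k+1}(f(t))$, both are
  singletons. In all other cases both are empty. Let $g$ be the union of $f$,
  the identity on the spine, and bijections
  $W_{\lambda,t}\to \tilde W_{\lambda,t}$. Then $g$ preserves labels, and
  $w\in W$ is adjacent to $d\in D$ if and only if $g(w)$ is adjacent to $f(d)$.
  So $g$ is an embedding with $g(W)=W$, and $(x,y,g)\in H$.
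\end{proof}

\begin{lemma}\label{lem:decode}
  Every $\C\biemb\M_x^*$ with universe $\omega$ computes some $y$ with
  $y\mathrel{E}x$. Every copy of $\M_x^*$ computes $x$.
\end{lemma}
\begin{proof}
  Let $\mu:\M_x^*\to\C$ and $\nu:\C\to\M_x^*$ be embeddings. By
  Lemma~\ref{lem:prescribe}, the restriction of $\nu\circ\mu$ to $\M_x$ is the
  composite $g_k\circ\dots\circ g_1$ of an $H$-chain $x=x_0,x_1,\dots,x_k=x$.
  Since $x_{i-1}\mathrel{R}x_i$ for $1\leq i\leq k$, all $x_i$ are
  $E$-equivalent to $x$. Each $g_i$ maps the spine onto the spine and $W$ onto
  $W$, so $\nu(\C)$ contains the spine and $W$.

  For $i\leq k$ let $h_i=g_k\circ\dots\circ g_{i+1}$ and $Y_i=h_i(D_i)$. Then
  \[ Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k=D_k,\]
  and $h_i$ restricts to an isomorphism from $(D_i,c_i^{x_i})$ to
  $(Y_i,c_k^x)$. The set $N=\nu(\C)\cap D_k$ contains $Y_0$. Fix the least $i$
  with $N\subseteq Y_i$. For $d\in N$ let
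  \[ Z_d=\{\sigma: c_k^x(d,e)=(i,\sigma)\text{ for some }e\in N\setminus\{d\}\}.\]
  Pairs from $N$ have labels in $\Lambda_i(x_i)$, so $Z_d$ consists of initial
  segments of $x_i$.

  We claim that $Z_d$ is infinite for some $d\in N$. If $i=0$, then $N=Y_0$ and
  every $d$ works, because $c_0^{x_0}$ is generic. If $i>0$, choose
  $d\in N\setminus Y_{i-1}$. Then $d=h_i(d')$ for some
  $d'\in D_i\setminus g_i(D_{i-1})$. Moreover $Y_0=h_i(g_i(J))$ for an infinite
  set $J\subseteq D_{i-1}$. As $g_i\res D_{i-1}$ is $(x_{i-1},x_i)$-revealing,
  the labels
  \[ c_k^x(d,h_i(g_i(e)))=c_i^{x_i}(d',g_i(e)),\qquad e\in J,\]
  include labels $(i,\sigma)$ with $\sigma$ arbitrarily long. Since
  $Y_0\subseteq N$, the claim follows.

  Fix such a $d$. Using $\C$ we can compute $\lambda\mapsto\nu^{-1}(s_\lambda)$
  by following the spine. Since $W\subseteq\nu(\C)$, a string $\sigma$ is in
  $Z_d$ if and only if some vertex of $\C$ of sort $W$ is adjacent to
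  $\nu^{-1}(s_{(i,\sigma)})$, to $\nu^{-1}(d)$, and to a second vertex of sort
  $D$. So, with the numbers $i$ and $\nu^{-1}(d)$ as parameters, $\C$ enumerates
  an infinite set of initial segments of $x_i$. Hence $x_i\leq_T\C$.

  If $\C\cong\M_x^*$, take $\nu$ to be an isomorphism, $\mu=\nu^{-1}$, and the
  chain with $k=0$. Then $i=0$ and $x\leq_T\C$.
\end{proof}

If $y\mathrel{E}x$, then $\M_y^*$ is $y$-computable and, by
Lemma~\ref{lem:reduction}, bi-embeddable with $\M_x^*$. Together with
Lemma~\ref{lem:decode} this gives
\begin{equation}\label{eq:spec}
  \Spec_\biemb(\M_x^*)=\Spec_E(x),\qquad \Spec_\cong(\M_x^*)=\{X:x\leq_TX\}.
\end{equation}

\subsection{Removing the sorts}\label{sec:graphs}
Given $\B\in\mf K_r$, define a graph $\B^\flat$ as follows. Add disjoint cliques
$K_1,\dots,K_r$ with $|K_j|=r+1+j$, join one fixed vertex of $K_j$ to all
vertices of sort $j$, and forget the sorts. This graph is uniformly computable
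in $\B$.

\begin{lemma}\label{lem:flat}
  Let $\B,\C\in\mf K_r$.
  \begin{enumerate}
    \item $\B\emb\C$ if and only if $\B^\flat\emb\C^\flat$, and $\B\eemb\C$ if
      and only if $\B^\flat\eemb\C^\flat$.
    \item $\Spec_\sim(\B^\flat)=\Spec_\sim(\B)$ if $\sim$ is any of $\cong$,
      $\elbe$, $\biemb$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1). An embedding of $\B$ into $\C$ extends by the identity on the $K_j$. If
  it is elementary, then so is the extension: in an Ehrenfeucht--Fra\"iss\'e
  game player II copies moves in the $K_j$ and follows a winning strategy for
  $\B$ and $\C$ elsewhere.

  Conversely, let $F:\B^\flat\to\C^\flat$ be an embedding. A clique of
  $\C^\flat$ that meets $\C$ has at most $r+1$ vertices. So $F$ maps $K_j$ into
  some $K_l$ with $l\geq j$, and downward induction on $j$ gives $F(K_j)=K_j$.
  Among the remaining vertices, those of sort $j$ are the ones with a neighbor
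  in $K_j$. Thus $F$ restricts to an embedding of $\B$ into $\C$. The set $K_j$
  is definable as the set of vertices whose largest clique has size $r+1+j$.
  Hence the same formulas define $\B$ in $\B^\flat$ and $\C$ in $\C^\flat$,
  sorts included, and the restriction is elementary if $F$ is.

  (2). The inclusion $\supseteq$ follows from (1) and the construction. Let
  $\G\sim\B^\flat$, with witnesses $\mu:\B^\flat\to\G$ and $\nu:\G\to\B^\flat$.
  As shown above, the range of $\nu\circ\mu$ contains every $K_j$. So
  $\nu(\G)=\C^\flat$ for a substructure $\C$ of $\B$. If $\nu$ is an
  isomorphism, then $\C=\B$. In the other two cases $\C\sim\B$ by (1). With the
  finitely many vertices of the cliques as parameters, $\G$ computes a copy of
  $\C$.
\end{proof}

Theorem~\ref{thm:biemb} now follows from Lemmas~\ref{lem:reduction}
and~\ref{lem:flat} and equations \eqref{eq:knight} and \eqref{eq:spec}, with
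$\G_x=(\M_x^*)^\flat$.

\section{Elementary bi-embeddability}\label{sec:elbe}
To make embeddings elementary we follow Rossegger~\cite{R22} and replace the
truth values of atomic formulas by two elementarily equivalent minimal
structures. Jump inversion by pairs of structures goes back to~\cite{GHKMMS}. We
make two changes to Rossegger's construction. Our pair has a finite language,
and we allow a part of the structure to remain visible. The second change,
combined with Lemma~\ref{lem:prescribe}, lets us realize isomorphism spectra
without a jump.

\subsection{Hiding a part of a structure}
Fix a computable $p\in2^\omega$ in which every binary word occurs, and hence
occurs infinitely often. For $j\in\{0,1\}$ let $\mc L_j$ be the two-way infinite
path on $\mathbb Z$ in which $n$ has color $p(n)$ if $n\geq0$ and color $j$ if
$n<0$. By (F3), $\mc L_0\equiv\mc L_1$. The path $\mc L_j$ has an end that is
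eventually of color $j$, and no end that is eventually of color $1-j$. Every
embedding between two-way infinite paths is onto, so neither of $\mc L_0$ and
$\mc L_1$ embeds into the other.

Fix $r$ and declare some of the $r$ sorts, possibly none, to be \emph{visible}.
For $\B\in\mf K_r$ let $V(\B)$ be the substructure on the visible sorts. We only
consider $\B$ for which $\B\setminus V(\B)$ is infinite. A \emph{query} is
a pair $(0,\{a,b\})$ with $a\neq b$ in $\B$, or a pair $(j,\{a\})$ with
$a\in\B$ and $1\leq j\leq r$. Its \emph{answer} is $1$ if $a$ and $b$ are
adjacent, respectively if $a$ has sort $j$, and $0$ otherwise. The graph
$\B^\sharp\in\mf K_{2r+4}$ has the following parts.
\begin{itemize}
  \item The vertices of $\B$. The substructure $V(\B)$ keeps its sorts and
    edges. The other vertices form one new sort, and all other edges of $\B$ are
    deleted.
  \item For each query $q=(j,t)$, a vertex $u_q$ of a new sort $U_j$, adjacent
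    to the elements of $t$.
  \item For each query $q$, a path $L_q\cong\mc L_\varepsilon$, where
    $\varepsilon$ is the answer to $q$. All of its vertices are adjacent to
    $u_q$. The two colors are two new sorts.
\end{itemize}
Clearly $\B^\sharp$ is uniformly computable in $\B$.

\begin{lemma}\label{lem:sharp}\leavevmode
  \begin{enumerate}
    \item Every embedding $\B^\sharp\to\C^\sharp$ restricts to an embedding
      $\B\to\C$.
    \item Every embedding $f:\B\to\C$ that maps $V(\B)$ onto $V(\C)$ extends to
      an elementary embedding $\B^\sharp\to\C^\sharp$.
    \item If $\N\elbe\B^\sharp$, then $\N\cong\C^\sharp$ for some $\C\biemb\B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For an injection $f$ and a query $q=(j,t)$ we write $f(q)=(j,f(t))$.

  (1). The embedding restricts to an injection $f:\B\to\C$. It must send $u_q$
  to $u_{f(q)}$, and therefore $L_q$ into $L_{f(q)}$. So $q$ and $f(q)$ have the
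  same answer for all $q$, which means that $f$ is an embedding.

  (2). Extend $f$ to $F$ by sending $u_q$ to $u_{f(q)}$ and $L_q$ isomorphically
  onto $L_{f(q)}$. Let $\bar a$ be a tuple in $\B^\sharp$ and $m\in\omega$. We
  describe a winning strategy for player II in the $m$-round
  Ehrenfeucht--Fra\"iss\'e game on $(\B^\sharp,\bar a)$ and
  $(\C^\sharp,F(\bar a))$.

  Choose a finite $P\subseteq\B$ such that each entry of $\bar a$ lies in $P$ or
  in $\{u_q\}\cup L_q$ for a query $q=(j,t)$ with $t\subseteq P$. Since $f$ maps
  $V(\B)$ onto $V(\C)$ and the complements of these sets are countably infinite,
  there is a bijection $\pi:\B\to\C$ that agrees with $f$ on $V(\B)\cup P$.
  Together with $u_q\mapsto u_{\pi(q)}$, it is an isomorphism between the
  structures obtained from $\B^\sharp$ and $\C^\sharp$ by deleting all paths
  $L_q$. Outside these paths II plays according to this isomorphism. For each
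  $q=(j,t)$ she plays a separate game on $L_q$ and $L_{\pi(q)}$. There she
  follows $F$ if $t\subseteq P$, and otherwise a winning strategy for $m$
  rounds, which exists because $\mc L_0\equiv\mc L_1$. Every vertex of $L_q$ has
  $u_q$ as its only neighbor outside $L_q$. So the resulting map is a partial
  isomorphism extending $\bar a\mapsto F(\bar a)$.

  (3). We may assume that $\N$ is an elementary substructure of $\B^\sharp$. In
  particular it is algebraically closed. Let $\C$ be the substructure of $\B$ on
  $\N\cap\B$. Then $\C\setminus V(\C)$ is infinite by elementarity. For
  a query $q=(j,t)$, the vertex $u_q$ is definable over $t$ and $t$ is algebraic
  over $u_q$. So $u_q\in\N$ if and only if $t\subseteq\C$. If $u_q\in\N$, then
  $\N$ meets $L_q$ by elementarity. If $\N$ meets $L_q$, then it contains
  $\{u_q\}\cup L_q$, as each of these vertices is algebraic over any vertex of
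  $L_q$. Hence $\N=\C^\sharp$. We have $\C\subseteq\B$, and $\B\emb\C$ by (1).
\end{proof}

\begin{lemma}\label{lem:sharpcomp}\leavevmode
  \begin{enumerate}
    \item If $X$ computes a copy of $\B^\sharp$, then $X'$ computes a copy of
      $\B$. If moreover $V(\B)$ is infinite, then $X$ computes a copy of
      $V(\B)$.
    \item If no sort is visible and $X'$ computes a copy of $\B$, then $X$
      computes a copy of $\B^\sharp$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1). The vertex sets of $\B$ and $V(\B)$ are unions of sorts of $\B^\sharp$,
  and the structure on $V(\B)$ is unchanged. Given a query $q$, the oracle $X$
  can find $u_q$ and list $L_q$ as $(v_n)_{n\in\mathbb Z}$ with $v_n$ adjacent
  to $v_{n+1}$. Using $X'$, search for $m$ and $j$ such that all $v_n$ with
  $n\geq m$, or all $v_n$ with $n\leq m$, have color $j$. The search ends, and
  $j$ is the answer to $q$.

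  (2). Assume that $\B\leq_TX'$. The part of $\B^\sharp$ outside the paths $L_q$
  is computable, so it suffices to build these paths uniformly in $X$. By the
  limit lemma, the answer to $q$ is the limit of a sequence $(\varepsilon_s)$ of
  bits that is $X$-computable uniformly in $q$. At stage $s$ we have a finite
  colored path and an embedding of it into $\mc L_{\varepsilon_s}$, starting
  with a single vertex. If $\varepsilon_{s+1}=\varepsilon_s$, we keep the
  embedding. Otherwise we search for an embedding into
  $\mc L_{\varepsilon_{s+1}}$, which exists since every word occurs in $p$. We
  then add one vertex at each end of the path, colored so that the embedding
  extends, and extend it. The embedding is replaced only finitely often, so the
  union of the finite paths is isomorphic to $L_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elbe}]
  Let $\M_x^*$ be as in Section~\ref{sec:reduction}, and let
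  $\N_x=(\M_x^*)^\sharp$ with no sort visible. By Lemmas~\ref{lem:reduction}
  and~\ref{lem:sharp}, $x\mathrel{R}y$ if and only if $\N_x\eemb\N_y$. By
  Lemma~\ref{lem:sharp}, the structures elementarily bi-embeddable with $\N_x$
  are, up to isomorphism, exactly the $\C^\sharp$ with $\C\biemb\M_x^*$. So
  Lemma~\ref{lem:sharpcomp} and \eqref{eq:spec} give
  \[\Spec_\elbe(\N_x)=\{X:X'\in\Spec_\biemb(\M_x^*)\}=\{X:X'\in\Spec_E(x)\}.\]
  By Lemma~\ref{lem:flat} and \eqref{eq:knight} we can take
  $\hat\G_x=\N_x^\flat$.
\end{proof}

\subsection{Realizing isomorphism spectra}
We apply Lemma~\ref{lem:prescribe} a second time, now to force embeddings to be
surjective on the visible part.

\begin{proposition}\label{prop:iso}
  For every non-trivial structure $\A$ there is a non-trivial graph $\G$ with
  $\DgSp_\elbe(\G)=\DgSp_\cong(\A)$.
\end{proposition}
\begin{proof}
  View each $x\in2^\omega$ as a graph on $\omega$. Let $\mc I_x\in\mf K_3$ have
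  as its sorts the set $\omega$, the set of edges of $x$, and the set of
  non-edges of $x$, where each pair in $[\omega]^2$ is adjacent to its two
  elements. Then $\mc I_x$ is uniformly computable in $x$, and each copy of
  $\mc I_x$ computes a copy of $x$. Apply Lemma~\ref{lem:prescribe} to these
  structures and to the arithmetic set of all $(x,y,g)$ such that $g$ is an
  isomorphism from $\mc I_x$ to $\mc I_y$. We obtain structures $\mc I_x^*$ such
  that a map $\mc I_x\to\mc I_y$ extends to an embedding
  $\mc I^*_x\to\mc I^*_y$ if and only if it is an isomorphism. Declare the three
  sorts of $\mc I_x$ visible, and let $\N_x=(\mc I_x^*)^\sharp$.

  We claim that $\Spec_\elbe(\N_x)=\Spec_\cong(x)$. If $y\cong x$, then
  $\N_y\elbe\N_x$ by Lemma~\ref{lem:sharp}(2), and $\N_y\leq_Ty$. Conversely,
  suppose that $X$ computes some $\N\elbe\N_x$. By Lemma~\ref{lem:sharp}(3),
  $\N\cong\C^\sharp$ for some $\C$ with embeddings $\mu:\mc I_x^*\to\C$ and
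  $\nu:\C\to\mc I_x^*$. The restriction of $\nu\circ\mu$ to $\mc I_x$ is an
  automorphism. Hence $\nu$ maps $V(\C)$ onto $\mc I_x$, and
  $V(\C)\cong\mc I_x$. By Lemma~\ref{lem:sharpcomp}(1), $X$ computes a copy of
  $\mc I_x$, and thus a copy of $x$. This proves the claim.

  By (F1) there is $x$ with $\Spec_\cong(x)=\DgSp_\cong(\A)$. By
  Lemma~\ref{lem:flat} and \eqref{eq:knight}, the graph $\G=\N_x^\flat$ is as
  required.
\end{proof}

\section{Degree spectra}\label{sec:spectra}
The relations $\elbe$ and $\biemb$ are $\Sigma^1_1$, and every equivalence
relation is a quasi-order. So Theorem~\ref{thm:biemb},
Proposition~\ref{prop:iso} and \eqref{eq:knight} show that
\begin{equation}\label{eq:chain}
  \mf S_\cong\subseteq\mf S_\elbe\subseteq\mf S_\biemb
  =\{\Spec_E(x): E\text{ a $\Sigma^1_1$ equivalence relation},\ x\in2^\omega\},
\end{equation}
and that graphs realize all of $\mf S_\biemb$. We separate the classes using
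unions of cones. It is well known that a union of two incomparable cones is not
an isomorphism spectrum, although it can be the spectrum of a theory~\cite{AM}.
Theory spectra that are not elementary bi-embeddability spectra were found
in~\cite{R18}. The next lemma is the standard forcing argument for negative
results of this kind, going back to Knight~\cite{K}. We claim no novelty for it
or for Proposition~\ref{prop:cones}(2).

\begin{lemma}\label{lem:avoid}
  Let $(A_i)_{i<n}$, where $2\leq n\leq\omega$, be pairwise Turing incomparable.
  Suppose that the existential type of every tuple in $\A$ is c.e.\ in each of
  two different sets $A_i$. Then $\A$ has a copy that computes no $A_i$.
\end{lemma}
\begin{proof}
  We build a bijection $\omega\to\A$ as a union of injective tuples and pull
  back $\A$ along it. For an injective tuple $\bar b$, let $\delta(\bar b)$ be
  the longest initial segment of the resulting diagram that has length at most
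  $|\bar b|$ and mentions only elements below $|\bar b|$. We alternate between
  putting the next element of $\A$ into the range and meeting a requirement that
  $\Phi_e$ does not compute $A_i$ from the diagram.

  Let $\bar a$ be the current tuple. If
  $\Phi_e^{\delta(\bar b)}(m){\downarrow}\neq A_i(m)$ for some $m$ and some
  injective $\bar b\supseteq\bar a$, pass to $\bar b$. Otherwise the set
  \[ \{(m,v):\Phi_e^{\delta(\bar b)}(m){\downarrow}=v
  \text{ for some injective }\bar b\supseteq \bar a\}\]
  is contained in the graph of the characteristic function of $A_i$. It is
  enumeration reducible to the existential type of $\bar a$, so it is c.e.\ in
  some $A_l$ with $l\neq i$. As $A_i\not\leq_TA_l$, some $m$ is missing from its
  domain. Then $\Phi_e$ diverges at $m$ on the final diagram.
\end{proof}

\begin{proposition}\label{prop:cones}
  Let $(A_i)_{i<n}$, where $2\leq n<\omega$, be pairwise Turing incomparable,
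  and let $S=\{X:\exists i\ A_i\leq_TX\}$.
  \begin{enumerate}
    \item $S\in\mf S_\biemb$ if and only if all $A_i$ have the same hyperdegree.
    \item $S\notin\mf S_\elbe$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1). Suppose that all $A_i$ have the same hyperdegree. For $i,j<n$ there is
  a $\Sigma^1_1$ relation $Q_{ij}$ such that $Q_{ij}(A_i,v)$ holds exactly for
  $v=A_j$. Let $R$ be the reflexive and transitive closure of
  $\{(0^i1u,0^j1v): i,j<n,\ Q_{ij}(u,v)\}$. This is a $\Sigma^1_1$ quasi-order.
  For each $i$, the reals $R$-above $0^i1A_i$ are exactly the $0^j1A_j$ with
  $j<n$. So these reals form a class of $R\cap R^{-1}$, and $S\in\mf S_\biemb$
  by \eqref{eq:chain}.

  Conversely, let $S=\Spec_E(x)$ for a $\Sigma^1_1$ equivalence relation $E$,
  and fix $i$. Since $A_i$ computes a member of the class of $x$, the set $S$ is
  $\Sigma^1_1(A_i)$. Let $J$ be the set of $j$ with $A_j\in\Delta^1_1(A_i)$, and
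  suppose that some $j<n$ is not in $J$. Then
  \[ P=\{X\in S: A_l\not\leq_TX\text{ for all }l\in J\}\]
  is $\Sigma^1_1(A_i)$ and contains $A_j$. It is the union of the countably many
  sets $P_{e,l}=\{X\in P:\Phi_e^X=A_l\}$ with $l\notin J$. In the
  Gandy--Harrington topology relative to $A_i$, each $P_{e,l}$ is relatively
  closed in the open set $\{X\in P:\Phi_e^X\text{ is total}\}$. By (F4) some
  $P_{e,l}$ is somewhere dense, and so it contains a nonempty $\Sigma^1_1(A_i)$
  set $Q$. Then $A_l(m)=v$ if and only if $\Phi_e^X(m)=v$ for some $X\in Q$.
  Thus $A_l\in\Delta^1_1(A_i)$, contradicting $l\notin J$.

  (2). Suppose that $S=\DgSp_\elbe(\A)$. For each $i$, the structure $\A$ embeds
  elementarily into an $A_i$-computable structure, so all its existential types
  are c.e.\ in $A_i$. Lemma~\ref{lem:avoid} gives a copy of $\A$ outside $S$,
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
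  It remains to show that the inclusions in \eqref{eq:chain} are strict. By the
  relativized Kleene--Post theorem there are Turing incomparable arithmetic sets
  $A_0,A_1\geq_T\emptyset'$. Let $S$ be the union of the cones above them. By
  Proposition~\ref{prop:cones}, $S\in\mf S_\biemb\setminus\mf S_\elbe$.

  By Theorem~\ref{thm:elbe}, $T=\{X:X'\in S\}$ is the elementary
  bi-embeddability spectrum of a graph, and $T'=S$ by Friedberg's theorem. If
  $T$ were in $\mf S_\cong$, then (F2) would give a structure $\B$ with
  $\Spec_\cong(\B)=S$. The existential types of $\B$ would be c.e.\ in both
  $A_0$ and $A_1$, contradicting Lemma~\ref{lem:avoid}. So
  $T\in\mf S_\elbe\setminus\mf S_\cong$.
\end{proof}

Theorem~\ref{thm:chain} answers Questions 1 and 4 of~\cite{R22} and Question 1
of~\cite{FRS}. In its proof we have $T\in\mf S_\elbe$ and
$T'\notin\mf S_\elbe$, so Question 2 of~\cite{R22}, whether elementary
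bi-embeddability spectra are closed under the jump, has a negative answer.
Proposition~\ref{prop:cones} answers Question 4 of~\cite{FRS}.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
  We first show that $\mf S_\biemb$ is closed under the jump. Let
  $S=\Spec_E(x)$ for a $\Sigma^1_1$ equivalence relation $E$. The map
  $y\mapsto y'$ is injective and has an arithmetic graph. So the union $E_1$ of
  equality and $\{(y',z'):y\mathrel{E}z\}$ is a $\Sigma^1_1$ equivalence
  relation. As $S'$ is upward closed, $S'=\Spec_{E_1}(x')\in\mf S_\biemb$.

  (1). One direction follows from this and from
  $\mf S_\elbe\subseteq\mf S_\biemb$. For the other, suppose that
  $T\in\mf S_\biemb$ and that all elements of $T$ compute $\emptyset'$. Then
  $S=\{X:X'\in T\}$ is in $\mf S_\elbe$ by Theorem~\ref{thm:elbe}, and $S'=T$ by
  Friedberg's theorem.

  (2). Let $S=\Spec_E(x)$ and $T=\{X:X^{(\alpha)}\in S\}$. Fix a notation for
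  $\alpha$, so that $X\mapsto X^{(\alpha)}$ has a $\Delta^1_1$ graph. Say that
  the real $0^e1X$ has \emph{value} $y\in2^\omega$ if
  $\Phi_e^{X^{(\alpha)}}=y$. Call two reals equivalent if they are equal or have
  $E$-equivalent values. This is a $\Sigma^1_1$ equivalence relation, and the
  spectrum of any real with value $x$ is $T$. Hence $T$, and therefore $T'$, is
  in $\mf S_\biemb$. By Theorem~\ref{thm:elbe}, $\{X:X'\in T'\}$ is the
  elementary bi-embeddability spectrum of a graph. This set equals $T$, because
  for $\alpha\geq1$ the degree of $X^{(\alpha)}$ depends only on the degree of
  $X'$.
\end{proof}

The characterization gives many further examples.

\begin{corollary}
  Each of the following is the bi-embeddability spectrum of a graph:
  \begin{enumerate}
    \item every nonempty $\Sigma^1_1$ subset of $2^\omega$ that is upward closed
      under $\leq_T$,
    \item for every structure $\A$, the set of all $X$ that compute a model of
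      the theory of $\A$.
  \end{enumerate}
  Moreover, the non-arithmetic sets form the elementary bi-embeddability
  spectrum of a graph.
\end{corollary}
\begin{proof}
  For a set $S$ as in (1), apply Theorem~\ref{thm:biemb} to the union of
  equality and $S\times S$. For (2), apply it to elementary equivalence. The set
  $S$ of non-arithmetic sets is as in (1) and satisfies $S=\{X:X'\in S\}$, so
  Theorem~\ref{thm:elbe} gives the last claim.
\end{proof}

Following~\cite{FRS}, a \emph{bi-embeddability basis} for $\A$ is a family of
structures bi-embeddable with $\A$ whose isomorphism spectra are pairwise
incomparable under inclusion and have union $\DgSp_\biemb(\A)$. Questions 2 and
3 of~\cite{FRS} ask for finite bases with more than one element and for
countable bases.

\begin{corollary}
  For every $n$ with $2\leq n\leq\omega$ there is a graph that has
  a bi-embeddability basis of size $n$ and no smaller one.
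\end{corollary}
\begin{proof}
  Let $(A_i)_{i<n}$ be pairwise Turing incomparable and uniformly computable in
  $\emptyset'$. Apply Theorem~\ref{thm:biemb} to the equivalence relation whose
  only class with more than one element is $\{A_i:i<n\}$. The isomorphism
  spectrum of $\G_{A_i}$ is the cone above $A_i$, so these graphs form a basis
  for $\G_{A_0}$. By Lemma~\ref{lem:avoid}, no structure bi-embeddable with
  $\G_{A_0}$ has two different $A_i$ in its isomorphism spectrum. So every basis
  has at least $n$ members.
\end{proof}

Theorem~\ref{thm:jump} determines the elementary bi-embeddability spectra only
up to the jump, and Lemma~\ref{lem:avoid} shows that existential types impose
further restrictions on them.

\begin{question}
  Which of the sets $\Spec_E(x)$, for $E$ a $\Sigma^1_1$ equivalence relation,
  are elementary bi-embeddability spectra?
\end{question}

As we saw in the proof of Proposition~\ref{prop:cones}, a member of
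$\mf S_\biemb$ is $\Sigma^1_1$ relative to each of its elements. For finite
unions of cones that proof shows that this condition is also sufficient.

\begin{question}
  Suppose that $S$ is nonempty, upward closed, and $\Sigma^1_1(X)$ for every
  $X\in S$. Is $S$ a bi-embeddability spectrum?
\end{question}

Finally, we have not settled Question 3 of~\cite{R22}, which asks whether theory
spectra are closed under the jump.

\end{document}
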